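\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{cons}[equation]{Construction}
\newtheorem{notation}[equation]{Notations}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\qlog}{qlog}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Fm}{\mathfrak{m}}

\title{A Short Proof that the Wedge Diagram of Rapoport--Zink Towers is Cartesian}
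\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extending a result of Scholze and Weinstein, Hedayatzadeh proved that the infinite-level Rapoport--Zink space of a one-dimensional $p$-divisible group $H$ is the pullback of that of $\wedge^rH$ along the wedge map of universal covers. We give a short proof, uniform in $r$. Fixing all arguments but one turns the wedge map into a homomorphism of $p$-divisible groups, and we show that homomorphisms detect level structures. The argument uses no determinant morphism and no exterior powers of Dieudonn\'e modules or vector bundles.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a $p$-divisible group of height $h$ over a perfect field $k$ of characteristic $p$. Its universal cover $\tilde G=\varprojlim_{p}G$ is unchanged by isogenies and by nilpotent thickenings. A basis of the Tate module of any deformation of $G$ therefore gives $h$ sections of $\tilde G$. Scholze and Weinstein \cite{SW} showed that this embeds the infinite-level Rapoport--Zink space $\CM_G^\infty$ in $(\tilde G^{\ad}_\eta)^{\times h}$, and they described the image.

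Now let $p$ be odd, let $H$ have dimension $1$ and height $h$, and let $1\le r\le h$. The exterior powers of \cite{He15} give a square
\begin{equation}\label{Square}
\vcenter{\xymatrix{
\CM_H^\infty\ar[rr]^{\Lambda^r}\ar[d]&&\CM_{\wedge^rH}^\infty\ar[d]\\
\big(\tilde H^{\ad}_\eta\big)^{\times h}\ar[rr]_{\Lambda_r}&&
\big(\widetilde{\wedge^rH}{}^{\ad}_\eta\big)^{\times\binom hr}}}
\end{equation}
The main theorem of \cite{He19} says that it is Cartesian. The case $r=h$ is due to Scholze and Weinstein \cite[Theorem 6.4.1]{SW}; see also \cite[Theorem 2.7.3]{We}. Related descriptions of Rapoport--Zink spaces by rank and determinant conditions appear in \cite{IW} and \cite[Proposition 4.3]{Ya}.

The proof in \cite{He19} follows the exterior power through each realization of $H$. It develops multilinear algebra for graded modules and for bundles on the Fargues--Fontaine curve. It then matches the wedge map of universal covers with that of Dieudonn\'e modules, compares the rank of a matrix with the rank of its matrix of $r$-minors, and recovers a modification of bundles from its $r$-th exterior power. The case $r=h$ is quoted from \cite{SW}.

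In this paper we prove the same theorem without any of these steps, for all $r$ and over all complete affinoid algebras. The idea is to make the problem linear. Given sections $s_1,\dots,s_h$ of $\tilde H$, each map
\[
x\longmapsto s_{j_1}\wedge\dots\wedge s_{j_{r-1}}\wedge x
\]
comes from a quasi-homomorphism $H\to\wedge^rH$ modulo $p$ (Lemma \ref{LemPartial}). If the $r$-fold wedges of the $s_i$ form a level structure on a group $\Gamma$, these maps together carry $s_1,\dots,s_h$ to linearly independent elements of the Tate module of a power of $\Gamma$. We show that a tuple with this property is always a level structure (Proposition \ref{PropCriterion}). That statement involves no exterior powers and holds in any dimension.

We quote from \cite{He15} the existence of $\wedge^rH$, and from \cite{SW} the description of $\CM_G^\infty$; these are what define the square. We also quote the basic properties of the bundle attached to a $p$-divisible group over $\CO_C$. All of these are inputs of \cite{He19} as well. Fixing arguments of a multilinear morphism is a familiar operation (compare the adjunction formula in \cite[Chapter 2]{He10}). The last step of Lemma \ref{LemPoint}, which counts degrees and takes global sections, is the one used in \cite{SW} and \cite{He19}. To our knowledge, Proposition \ref{PropCriterion} and the reduction to it are new.

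\section{Preliminaries}

\begin{notation}
Throughout, $p$ is odd and $k$ is a perfect field of characteristic $p$. We write $(R,R^+)$ for a complete affinoid $(W(k)[1/p],W(k))$-algebra and $R_0$ for an open bounded $W(k)$-subalgebra of $R^+$. Thus $R_0$ is $p$-adically complete and $R=R_0[1/p]$. As in \cite[\S2]{SW}, adic spaces are regarded as sheaves on such algebras. \emph{Locally} means on the members of a rational cover of $\Spa(R,R^+)$, and for $R_0$ large enough. A \emph{geometric point} is a morphism $(R,R^+)\to(C,\CO_C)$ with $C$ a complete algebraically closed field. A \emph{quasi-homomorphism} of $p$-divisible groups $G\to G'$ is an element of $\Hom(G,G')[1/p]$.
\end{notation}

\subsection{Universal covers and level structures}

This subsection recalls the objects on the two sides of (\ref{Square}). For a $p$-divisible group $G$ over a ring $S$ in which $p$ is nilpotent, we have
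\[
T_pG(S)=\varprojlim_nG[p^n](S)=\Hom_S(\Qp/\Zp,G),\qquad \tilde G(S)=T_pG(S)[1/p].
\]
If $G$ is defined over $k$, then $\tilde G^{\ad}_\eta$ is the sheafification of $(R,R^+)\mapsto\varinjlim_{R_0}\tilde G(R_0/p)$. If $\Gamma$ is a $p$-divisible group over $R_0$, reduction modulo $p$ embeds $V_p\Gamma(R_0):=T_p\Gamma(R_0)[1/p]$ in $\tilde\Gamma(R_0/p)$. See \cite[\S3.1]{SW}.

For $G$ over $R_0/p$, let $\BD(G)_R$ be the value of its covariant Dieudonn\'e crystal on $R_0\to R_0/p$, with $p$ inverted. For $G$ over $k$ this is $\BD(G)\otimes_{W(k)}R$. Viewing $x\in\tilde G(R_0/p)$ as a quasi-homomorphism $\Qp/\Zp\to G$, the quasi-logarithm is given by \cite[Lemma 3.5.1]{SW}
\[
\qlog:\tilde G(R_0/p)\to\BD(G)_R,\qquad x\mapsto\BD(x)(1).
\]
In particular it commutes with all quasi-homomorphisms over $R_0/p$. A group $\Gamma$ over $R_0$ has a functorial Hodge quotient $\pi:\BD(\Gamma)_R\to\Lie\Gamma\otimes_{R_0}R$. Since $\Lie(\Qp/\Zp)=0$, we get
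\begin{equation}\label{EqLog}
\pi\circ\qlog=0\quad\text{on }V_p\Gamma(R_0).
\end{equation}

\begin{dfn}[{\cite[Definition 6.3.3]{SW}}]
Let $G$ over $k$ have height $h$. A point of $\CM_G^\infty(R,R^+)$ is given locally by a triple $(\Gamma,\rho,\alpha)$. Here $\Gamma$ is a $p$-divisible group over $R_0$, the map $\rho:G_{R_0/p}\to\Gamma_{R_0/p}$ is a quasi-isogeny, and $\alpha:\Zp^h\to T_p\Gamma(R_0)$ is linear and induces an isomorphism at every point of $\Spa(R,R^+)$.
\end{dfn}

We identify an $h$-tuple $s=(s_1,\dots,s_h)$ of sections of $\tilde G$ with the linear map on $\Qp^h$ sending $e_i$ to $s_i$. We write $W_s$ for the cokernel of
\[
Q_s=(\qlog s_1,\dots,\qlog s_h):R^h\to\BD(G)_R .
\]

\begin{thm}[{\cite[Theorem D and Lemma 6.3.6]{SW}}]\label{ThmSW}
Let $G$ over $k$ have height $h$ and dimension $d$. The map $(\Gamma,\rho,\alpha)\mapsto\rho^{-1}\circ\alpha$ identifies $\CM_G^\infty$ with the subfunctor of those $s\in(\tilde G^{\ad}_\eta)^{\times h}$ for which
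\begin{enumerate}[(i)]
\item $W_s$ is a projective $R$-module of rank $d$, and
\item at every geometric point, the sequence
\[
0\to\Qp^h\xrightarrow{s}\tilde G(\CO_C/p)\xrightarrow{\qlog}W_s\otimes_RC\to0
\]
is exact.
\end{enumerate}
\end{thm}

\subsection{The vector bundle of a $p$-divisible group}

This subsection lists what we use from $p$-adic Hodge theory. Let $X$ be the Fargues--Fontaine curve of $C$, and let $i:\{\infty\}\to X$ be its distinguished closed point, with residue field $C$.

\begin{prop}[{\cite{FF}; \cite[Theorem 5.1.4 and Proposition 5.1.6]{SW}}]\label{PropCurve}
\leavevmode
\begin{enumerate}[(1)]
\item $X$ is an integral regular Noetherian scheme of dimension $1$, with $H^0(X,\CO_X)=\Qp$ and $H^1(X,\CO_X)=0$. Coherent sheaves on $X$ have an additive degree, with $\deg\CO_X=0$ and $\deg i_*C=1$.
\item There is a functor $G\mapsto\CE_G$ from $p$-divisible groups over $\CO_C/p$ up to isogeny to vector bundles on $X$. The rank of $\CE_G$ is the height of $G$, and its degree is $\dim G$. There are natural identifications $H^0(X,\CE_G)=\tilde G(\CO_C/p)$ and $i^*\CE_G=\BD(G)_C$, under which evaluation at $\infty$ is $\qlog$.
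\item For a $p$-divisible group $\Gamma$ over $\CO_C$, the sequence
\[
0\to V_p\Gamma(\CO_C)\otimes_{\Qp}\CO_X\to\CE_\Gamma\to i_*(\Lie\Gamma\otimes C)\to0
\]
is exact. Its first map comes from $V_p\Gamma(\CO_C)\subset\tilde\Gamma(\CO_C/p)$, and its second is evaluation at $\infty$ followed by $\pi$.
\end{enumerate}
\end{prop}

\section{Multilinear Theory}

\subsection{Multilinear morphisms of $p$-divisible groups}

In this subsection we prove the one fact about multilinear morphisms that we need.

\begin{dfn}
A \emph{multilinear morphism} $\lambda:G^{\times r}\to G'$ of $p$-divisible groups is a system of multilinear morphisms of fppf sheaves $\lambda_n:G[p^n]^{\times r}\to G'[p^n]$ satisfying
\begin{equation}\label{EqCompat}
\lambda_n(py_1,\dots,py_r)=p\,\lambda_{n+1}(y_1,\dots,y_r)\qquad(y_j\in G[p^{n+1}]).
\end{equation}
It is \emph{alternating} if every $\lambda_n$ is.
\end{dfn}

Passing to the limit over $n$ gives a $\Zp$-multilinear map of Tate modules. Inverting $p$ then gives a $\Qp$-multilinear map of universal covers. We denote both by $\lambda$.

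\begin{lem}\label{LemPartial}
Let $\lambda:G^{\times r}\to G'$ be a multilinear morphism over a ring $S$ in which $p$ is nilpotent, and let $x_1,\dots,x_{r-1}\in\tilde G(S)$. There is a quasi-homomorphism $f:G\to G'$ over $S$ with $f(x)=\lambda(x_1,\dots,x_{r-1},x)$ for all $x\in\tilde G(S)$.
\end{lem}

\begin{proof}
After multiplying by powers of $p$, we may assume that $x_j=(x_{j,n})_n\in T_pG(S)$. Consider the homomorphisms
\[
f_n=\lambda_n(x_{1,n},\dots,x_{r-1,n},-):G[p^n]\to G'[p^n].
\]
By (\ref{EqCompat}), $f_n(py)=pf_{n+1}(y)=f_{n+1}(py)$ for $y\in G[p^{n+1}]$. Since $p:G[p^{n+1}]\to G[p^n]$ is an epimorphism, $f_{n+1}$ extends $f_n$. Take $f=\varinjlim f_n$.
\end{proof}

\subsection{The wedge morphisms}

Here we recall the horizontal arrows of (\ref{Square}), as defined in \cite{He19}.

\begin{thm}[{\cite[Theorem 3.25]{He15}}]\label{ThmWedge}
Let $G$ be a $p$-divisible group of height $h$ and dimension at most $1$ over any scheme, and let $1\le r\le h$. There are a $p$-divisible group $\wedge^rG$ of height $\binom hr$ and an alternating morphism $\lambda_G:G^{\times r}\to\wedge^rG$ that is universal among alternating morphisms from $G^{\times r}$ to $p$-divisible groups. Their formation commutes with arbitrary base change.
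\end{thm}

\begin{cons}
Let $H$ over $k$ have height $h$ and dimension $1$. Identify $\wedge^r\Zp^h$ with $\Zp^{\binom hr}$ by the basis $e_I=e_{i_1}\wedge\dots\wedge e_{i_r}$, where $I=\{i_1<\dots<i_r\}$. The lower arrow of (\ref{Square}) sends $s$ to the tuple $\Lambda_rs=(\lambda_H(s_{i_1},\dots,s_{i_r}))_I$. As a linear map on $\wedge^r\Qp^h$, this tuple is
\begin{equation}\label{EqBottom}
(\Lambda_rs)(v_1\wedge\dots\wedge v_r)=\lambda_H\big(s(v_1),\dots,s(v_r)\big).
\end{equation}

The upper arrow is $\Lambda^r(\Gamma,\rho,\alpha)=(\wedge^r\Gamma,\wedge^r\rho,\wedge^r\alpha)$, where
\begin{equation}\label{EqTop}
\begin{aligned}
(\wedge^r\rho)\circ\lambda_H&=\lambda_\Gamma\circ\rho^{\times r},\\
(\wedge^r\alpha)(v_1\wedge\dots\wedge v_r)&=\lambda_\Gamma\big(\alpha(v_1),\dots,\alpha(v_r)\big).
\end{aligned}
\end{equation}
The universal property provides $\wedge^r\rho=p^{-nr}\wedge^r(p^n\rho)$ for $n\gg0$, and its inverse is $\wedge^r(\rho^{-1})$. Over the residue field of a point of $\Spa(R,R^+)$, the map $\alpha$ identifies $\Gamma$ with $\Zp^h\otimes\Qp/\Zp$. The exterior power of this constant group is $(\wedge^r\Zp^h)\otimes\Qp/\Zp$, so $\wedge^r\alpha$ is an isomorphism at that point.
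\end{cons}

\section{Main Theorem}

We first show that homomorphisms detect level structures, beginning with a geometric point. In the next two statements, $G$ is a $p$-divisible group over $k$ of height $h$ and arbitrary dimension $d$. No assumption is made on the height or dimension of $\Gamma$.

\begin{lem}\label{LemPoint}
Let $\Gamma$ be a $p$-divisible group over $\CO_C$, let $f:G_{\CO_C/p}\to\Gamma_{\CO_C/p}$ be a quasi-homomorphism, and let $s\in\tilde G(\CO_C/p)^{\times h}$. Assume that $f\circ s$ maps $\Qp^h$ injectively into $V:=V_p\Gamma(\CO_C)$. Let $U\subset\Lie\Gamma\otimes C$ be the image of $\ell:=\pi\circ\BD(f)$. Then $\dim_CU=d$, and the sequences
\[
C^h\xrightarrow{Q_s}\BD(G)_C\xrightarrow{\ell}U\to0,
\qquad
0\to\Qp^h\xrightarrow{s}\tilde G(\CO_C/p)\xrightarrow{\ell\circ\qlog}U\to0
\]
are exact.
\end{lem}

\begin{proof}
Consider the composition $\CE_G\xrightarrow{f}\CE_\Gamma\to i_*(\Lie\Gamma\otimes C)$. It is evaluation at $\infty$ followed by $\ell$, so its image is $i_*U$. By Proposition \ref{PropCurve}(3), its kernel is $\CF=f^{-1}(V\otimes\CO_X)$. By hypothesis, $s:\CO_X^h\to\CE_G$ factors through $\CF$.

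Choose a $\Qp$-linear left inverse $u:V\to\Qp^h$ of $f\circ s$. Then
\[
\CO_X^h\xrightarrow{s}\CF\xrightarrow{f}V\otimes\CO_X\xrightarrow{u}\CO_X^h
\]
is the identity, so $\CO_X^h$ is a direct summand of $\CF$. Since $\CE_G$ has rank $h$, a complement is a subsheaf of rank $0$ of this vector bundle, and hence is zero. Thus
\[
0\to\CO_X^h\xrightarrow{s}\CE_G\to i_*U\to0
\]
is exact. Taking degrees gives $\dim_CU=d$. Applying $i^*$ gives the first sequence of the lemma. Taking global sections gives the second, because $H^1(X,\CO_X)=0$.
\end{proof}

\begin{prop}\label{PropCriterion}
Let $\Gamma$ be a $p$-divisible group over $R_0$, let $f:G_{R_0/p}\to\Gamma_{R_0/p}$ be a quasi-homomorphism, and let $s\in\tilde G(R_0/p)^{\times h}$. Assume that $f\circ s$ maps $\Qp^h$ into $V_p\Gamma(R_0)$ and is injective at every geometric point. Then $s\in\CM_G^\infty(R,R^+)$.
\end{prop}

\begin{proof}
We check the two conditions of Theorem \ref{ThmSW}. Put $L=\Lie\Gamma\otimes_{R_0}R$, a finite projective $R$-module, and $\ell=\pi\circ\BD(f):\BD(G)_R\to L$. By (\ref{EqLog}),
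\[
\ell(\qlog s_j)=\pi\big(\qlog f(s_j)\big)=0\qquad(1\le j\le h),
\]
so $\ell$ induces a map $\bar\ell:W_s\to L$. At each geometric point, the first sequence of Lemma \ref{LemPoint} shows that $\bar\ell$ identifies $W_s\otimes_RC$ with the $d$-dimensional subspace $U\subset L\otimes_RC$. The second sequence is then condition (ii).

For (i), let $\Fm$ be a maximal ideal of the Banach algebra $R$. It is the kernel of a geometric point, because $\Fm$ is closed and the nonzero Banach algebra $R/\Fm$ has a bounded multiplicative seminorm \cite[Theorem 1.2.1]{Be}. Hence $W_s/\Fm W_s$ has dimension $d$ and injects into $L/\Fm L$. By Nakayama's lemma there is a surjection $R_\Fm^d\to(W_s)_\Fm$. Its composition with $\bar\ell$ is a map of finite free $R_\Fm$-modules that is injective modulo $\Fm$, and is therefore split injective. So $(W_s)_\Fm\cong R_\Fm^d$. As $W_s$ is finitely presented, it is projective of rank $d$.
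\end{proof}

\begin{thm}\label{ThmMain}
Let $H$ be a $p$-divisible group over $k$ of height $h$ and dimension $1$, and let $1\le r\le h$. Then the diagram (\ref{Square}) is Cartesian.
\end{thm}

\begin{proof}
If $s=\rho^{-1}\circ\alpha$, then (\ref{EqBottom}) and (\ref{EqTop}) give $(\wedge^r\rho)\circ\Lambda_rs=\wedge^r\alpha$. So the diagram commutes. Its vertical arrows are inclusions of subsheaves. It remains to take $s\in\tilde H^{\ad}_\eta(R,R^+)^{\times h}$ with $\Lambda_rs\in\CM^\infty_{\wedge^rH}(R,R^+)$ and to show that $s\in\CM_H^\infty(R,R^+)$.

This is a local question. We may thus assume that $s\in\tilde H(R_0/p)^{\times h}$, and that $\rho\circ\Lambda_rs=\alpha$ for a point $(\Gamma,\rho,\alpha)$ of $\CM^\infty_{\wedge^rH}$ defined over $R_0$. For each subset $J=\{j_1<\dots<j_{r-1}\}$ of $\{1,\dots,h\}$, Lemma \ref{LemPartial} gives a quasi-homomorphism $f_J:H\to\wedge^rH$ over $R_0/p$ with
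\[
f_J(x)=\lambda_H(s_{j_1},\dots,s_{j_{r-1}},x).
\]
Let $N=\binom h{r-1}$ and $f=(\rho\circ f_J)_J:H_{R_0/p}\to(\Gamma^N)_{R_0/p}$. By (\ref{EqBottom}), for every $v\in\Qp^h$ we have
\[
f\big(s(v)\big)=\big(\alpha(e_J\wedge v)\big)_J\in V_p(\Gamma^N)(R_0).
\]
Suppose that the $m$-th coordinate of $v$ is nonzero. Since $r-1<h$, some $J$ omits $m$, and then $e_J\wedge v\neq0$. As $\alpha$ is injective at every geometric point, so is $f\circ s$. Proposition \ref{PropCriterion}, applied to $H$, $\Gamma^N$ and $f$, gives $s\in\CM_H^\infty(R,R^+)$.
\end{proof}

\begin{rem}
The group $H$ need not be connected, and $R$ need not be reduced or perfectoid. The hypothesis $\dim H=1$ is used only to construct the square. Indeed, let $\lambda:G^{\times r}\to G'$ be any alternating morphism over $k$, where $G$ has height $h\ge r$ and $G'$ has height $\binom hr$. The same proof shows that the induced map of tuples pulls $\CM_{G'}^\infty$ back into $\CM_G^\infty$.
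\end{rem}

\phantomsection
\end{document}
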